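\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Desingularization without non-degeneracy]{Desingularization of vortex crystals without non-degeneracy for active scalar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether every rotating configuration of $N$ like-signed point vortices, however degenerate, is a limit of rotating patch solutions of the generalized surface quasi-geostrophic equation with one patch for each vortex. We prove that the answer is yes for all exponents $\alpha\in(0,1)$ outside a finite set. This set depends only on $N$, and not on the circulations or the configuration. The approximating solutions are V-states with exactly $N$ strictly convex components. The main step shows that non-degenerate equilibria are dense in the real set of all like-signed equilibria. Its proof combines o-minimality, Ax's method in functional transcendence, and a sign property of the linearized equations. For circulations of mixed sign, we replace the usual non-degeneracy hypothesis by the condition that a certain polynomial does not vanish identically.
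\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical discussion}
The generalized surface quasi-geostrophic (gSQG) equation is
\begin{equation}\label{gsqg}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp(K_\alpha*\omega),\qquad
K_\alpha(x)=-\frac{C_\alpha}{2\pi|x|^\alpha},
\end{equation}
where $x\in\R^2\cong\C$, $0<\alpha<2$ and $C_\alpha=2^{\alpha-1}\Gamma(\frac\alpha2)/\Gamma(1-\frac\alpha2)$. It was introduced in \cite{CFMR} to connect the Euler equation ($\alpha=0$, with a logarithmic kernel) to the SQG equation ($\alpha=1$). Patch solutions that rotate rigidly are known as V-states. Simply connected ones were computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{Bu} for the Euler equation, and in \cite{HH,CCG} for \eqref{gsqg}. A recent survey is \cite{Hm}.

Solutions with several components are usually found by replacing each vortex of a point vortex equilibrium with a small patch. Variational constructions of this kind are due to Turkington \cite{T}, Wan \cite{Wan}, and Godard-Cadillac, Gravejat and Smets \cite{GGS}. Hmidi and Mateu \cite{HM} treated vortex pairs by the implicit function theorem, and Garc\'ia \cite{G} treated polygons. Hassainia and Wheeler \cite{HW} then proved, for $\alpha\in[0,1)$, that every \emph{non-degenerate} equilibrium can be desingularized. Cuba \cite{Cu} has studied the corresponding problem for more singular velocities. Ao, D\'avila, del Pino, Musso and Wei \cite{ADDMW} obtained continuous vorticities near non-degenerate equilibria.

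Each of these results needs some information about the equilibrium, such as a symmetry, an extremal property or a rank condition. Such information is rarely available. The equilibria are far from being classified, and degenerate ones occur even for positive circulations; see Palmore \cite{Pa} and Proposition~\ref{prop:example} below. It is observed in \cite[Remark 2.3]{HW} that the patch problem always reduces to a finite-dimensional equation, whose solvability is left open.

The difficulty is one of \emph{real} solvability. Suppose that the reduced point vortex equation were $\xi^2+|\gamma-\gamma^*|^2=0$, where $\xi$ is a displacement and $\gamma$ is the vector of circulations. Then the equilibrium would disappear under every change of $\gamma$, and a finite-size correction of the wrong sign would leave no solution at all. Theorems valid for generic circulations, such as the finiteness results \cite{Xue,Di} for related problems, cannot detect this behavior. We show that it does not occur for like-signed vortices, apart from finitely many exponents for each $N$.

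\subsection{Statement of the general result}
Let $N\ge2$, let $z_1,\dots,z_N\in\C$ be distinct, and write $z_{jk}=z_j-z_k$. Point vortices at these positions, with nonzero circulations $\pi\gamma_j$, move rigidly with velocities $i(\Omega z_j+U)$, where $\Omega,U\in\R$, exactly when
\begin{equation}\label{P}
\mathcal P_j:=\Omega z_j+U-\frac{\widehat C_\alpha}{2}\sum_{k\ne j}\gamma_k\frac{z_{jk}}{|z_{jk}|^{\alpha+2}}=0,
\qquad j=1,\dots,N.
\end{equation}
Here $\widehat C_\alpha=\alpha C_\alpha$. An \emph{equilibrium} is a solution of \eqref{P} which is rotating ($\Omega\ne0=U$), translating ($\Omega=0\ne U$) or stationary ($\Omega=U=0$). A \emph{crystal} is a rotating equilibrium with all $\gamma_j>0$. Crystals have $\Omega>0$, as one sees by pairing \eqref{P} with $\gamma_jz_j$ and summing.

For $\alpha\in(0,1)$, an \emph{$N$-component V-state} is a function $\omega=c\,\chi_{D_1\cup\dots\cup D_N}$ with the following properties. The number $c$ is a positive constant, the $D_j$ are $C^1$ Jordan domains with disjoint closures, and there is $\Omega\in\R$ such that $K_\alpha*\omega-\frac\Omega2|x|^2$ is constant on each $\partial D_j$. Then $\omega(e^{-i\Omega t}x)$ solves \eqref{gsqg}.

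Our main result identifies the limits of concentrating V-states.

\begin{theorem}\label{thm:main}
For every $N\ge2$ there is a finite set $E_N\subset(0,2)$ with the following property. Let $\alpha\in(0,1)\setminus E_N$, let $z_1,\dots,z_N\in\C$ be distinct, and let $\gamma_1,\dots,\gamma_N>0$. Then the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The configuration $(z,\gamma)$ is a crystal, for some angular velocity $\Omega$.
\item For all small $\varepsilon>0$ there is an $N$-component V-state $\omega_\varepsilon=\varepsilon^{-2}\chi_{D_1^\varepsilon\cup\dots\cup D_N^\varepsilon}$ such that
\[
\sup_{x\in D_j^\varepsilon}|x-z_j|\to0\quad\text{and}\quad \varepsilon^{-2}|D_j^\varepsilon|\to\pi\gamma_j\qquad\text{as }\varepsilon\to0.
\]
\end{enumerate}
When {\rm(i)} holds, the V-states can be chosen with angular velocity exactly $\Omega$ and with strictly convex components. Moreover, suitable translates of $(\varepsilon\sqrt{\gamma_j})^{-1}\partial D_j^\varepsilon$ converge to the unit circle in $C^1$.
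\end{theorem}

\begin{remark}
The order of the quantifiers matters. The set $E_N$ is fixed before the circulations are chosen, and nothing is assumed about the crystal. Degenerate crystals exist for every $\alpha$, so the theorem does not work by avoiding them. For $\alpha$ outside the countable set $\bigcup_NE_N$ it applies to all crystals with any number of vortices.
\end{remark}

\begin{remark}\label{rem:limits}
We do not know whether $E_N$ can be taken empty, and the proof does not decide whether a given exponent belongs to it. The Euler equation is not covered. The circulations of the patches converge to $\pi\gamma_j$ but are not prescribed exactly.
\end{remark}

Theorem~\ref{thm:main} is deduced from a statement about point vortices, which holds in the whole range of exponents. By rotation invariance, the kernel of $D_z\mathcal P$ at a crystal contains $iz$.

\begin{theorem}\label{thm:dense}
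Let $\alpha\in(0,2)\setminus E_N$. Every crystal of $N$ vortices is a limit of crystals of $N$ vortices, with the same $\alpha$ and $\Omega$, at which $\ker D_z\mathcal P=\R\,iz$.
\end{theorem}

\subsection{Applications}
The method also applies to circulations of arbitrary sign, under a hypothesis that we now describe. Put $r=2N-1$ for rotating or translating equilibria, and $r=2N-3$ for stationary ones. For $b\in\R$, define a real-linear map $\mathcal J_b\colon\C^N\times\R^N\to\C^N$ by
\begin{equation}\label{Jb}
\mathcal J_b(\zeta,\eta)_j=\Omega\zeta_j-\frac{\widehat C_\alpha}2\sum_{k\ne j}\frac1{|z_{jk}|^{\alpha+2}}
\Big[\gamma_k\Big(\zeta_{jk}-2b\,\frac{z_{jk}\cdot\zeta_{jk}}{|z_{jk}|^2}\,z_{jk}\Big)+\eta_kz_{jk}\Big].
\end{equation}
When $b=1+\frac\alpha2$, this is the differential $D_{(z,\gamma)}\mathcal P$. The hypothesis of \cite{HW} asks for rank $r$ at this one value of $b$.

\begin{definition}
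An equilibrium is \emph{weakly non-degenerate} if $\rank\mathcal J_b\ge r$ for at least one $b\in\R$.
\end{definition}

The condition fails only if every $r\times r$ minor of $\mathcal J_b$ is the zero polynomial in $b$. We shall see that it holds at every crystal.

\begin{theorem}\label{thm:mixed}
Let $\alpha\in(0,1)\setminus E_N$ and $\ell_1,\dots,\ell_N>0$. Let $(z,\gamma,\Omega,U)$ be a weakly non-degenerate equilibrium of any of the three types. Then for all small $\varepsilon>0$ there is a patch solution of \eqref{gsqg} with initial datum
\begin{equation}\label{patch}
\omega_\varepsilon=\sum_{j=1}^N\frac{\gamma_j^\varepsilon}{\varepsilon^2\ell_j^2}\,\chi_{z_j^\varepsilon+\varepsilon\ell_jO_j^\varepsilon}
\end{equation}
which moves rigidly with the same $\Omega$ and $U$. The domains $O_j^\varepsilon$ are strictly convex. As $\varepsilon\to0$, we have $(z^\varepsilon,\gamma^\varepsilon)\to(z,\gamma)$, and $\partial O_j^\varepsilon$ converges to the unit circle in $C^1$.
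\end{theorem}

The next statement shows that the hypothesis of \cite{HW} is not automatic for any exponent, even when the circulations and the speeds are all used as parameters.

\begin{proposition}\label{prop:example}
For every $\alpha\in(0,2)$ there is a crystal of six vortices at which the range of $D_{(z,\gamma,\Omega,U)}\mathcal P$ has codimension at least two.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:dense} can be combined with any construction that requires non-degeneracy modulo rotations. For instance, \cite[Theorem 1.5]{ADDMW} provides compactly supported rotating solutions of \eqref{gsqg} concentrating at any such crystal, for $0<\alpha<2$. A diagonal argument then gives such solutions for every crystal when $\alpha\in(0,2)\setminus E_N$.
\end{remark}

\begin{remark}
Crystals are the planar central configurations of $N$ positive masses for the potential $|x|^{-\alpha}$. Thus, for $\alpha\notin E_N$, every planar central configuration is a limit of non-degenerate ones with nearby masses.
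\end{remark}

\subsection{Idea of the proof}
Set $\beta=1+\frac\alpha2$, and regard the weights $u_{jk}=|z_{jk}|^{-2\beta}$ as additional unknowns. After a normalization, \eqref{P} becomes a polynomial system in $(z,\gamma,u)$ which does not contain $\beta$. The degeneracy condition does contain $\beta$, because differentiating a power brings down its exponent. It has the form $\Delta(z,\gamma,u,\beta)=0$ for a polynomial $\Delta$. For crystals, a sign property shows that $\Delta(z,\gamma,u,\cdot)$ is never the zero polynomial.

Suppose that, for infinitely many $\beta$, some nonempty open piece of the set of crystals is entirely degenerate. By o-minimality we find an analytic family of such pieces, each of dimension $k$, parametrized by an interval of exponents. Along this family $\beta$ is an algebraic function of $(z,\gamma,u)$. Let $\rho$ be the multiplicative rank of the mutual distances on the family. Ax's method shows that the algebraic variety swept out by $(z,\gamma,u)$ has dimension at least $\rho+k+1$. It also shows that the $\rho$ independent conditions among $u_{jk}=|z_{jk}|^{-2\beta}$ cut this variety \emph{transversally}. Transversality yields a real manifold of crystals of dimension at least $k+1$, for one fixed exponent, through a point where the set of crystals has dimension $k$. This is a contradiction.

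The differential algebra that we use is due to Ax \cite{Ax}; see also Rosenlicht \cite{Ro}. Bays, Kirby and Wilkie \cite{BKW} combined Ax's theorem with definability in the real exponential field in order to study generic powers, and our argument is indebted to theirs. Their conclusion is a bound on a transcendence degree. Here we need transversality, in order to produce real solutions.

\subsection{Notation}
We identify $\C$ with $\R^2$, and a dot denotes the Euclidean product. For $\zeta\in\C^N$ we write $\zeta_{jk}=\zeta_j-\zeta_k$. Ranks and kernels are real unless stated otherwise, and ``analytic'' means real-analytic.

\subsection{Outline of the paper}
Section~\ref{sec:abstract} proves a density theorem for polynomial systems involving powers. Section~\ref{sec:desing} applies it to point vortices and proves Theorems~\ref{thm:main}, \ref{thm:dense} and \ref{thm:mixed}. Section~\ref{sec:example} contains the proof of Proposition~\ref{prop:example}.

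\section{Density of non-degenerate solutions}\label{sec:abstract}

\subsection{An abstract theorem}
Let $\mathcal O\subset\R^d$ be an open semialgebraic set, and let $s_1,\dots,s_n$ be polynomials on $\R^d$ which are positive on $\mathcal O$. Let
\[
F\colon\R^d\times\R^n\to\R^m,\qquad \Delta\colon\R^d\times\R^n\times\R\to\R
\]
be polynomial maps. For $\beta\in\R$ put $u_\beta(q)=(s_1(q)^{-\beta},\dots,s_n(q)^{-\beta})$, and define
\begin{align*}
V_\beta&=\{q\in\mathcal O: F(q,u_\beta(q))=0\},\\
G_\beta&=\{q\in V_\beta: b\mapsto\Delta(q,u_\beta(q),b)\text{ is not the zero polynomial}\},\\
Z_\beta&=\{q\in G_\beta:\Delta(q,u_\beta(q),\beta)=0\}.
\end{align*}
The set $G_\beta$ is open in $V_\beta$.

\begin{theorem}\label{thm:abstract}
For all but finitely many $\beta\in\R$, the set $Z_\beta$ has empty interior in $V_\beta$. For these $\beta$, the set $G_\beta\setminus Z_\beta$ is dense in $G_\beta$.
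\end{theorem}

\begin{remark}
At this level of generality exceptional values do occur. Take $\mathcal O=(0,\infty)$, $s_1=q$, $F=u+2q-3$ and $\Delta=2q-bu$. Then $Z_2=V_2=\{1\}$.
\end{remark}

\subsection{Independence of differential forms}\label{sec:forms}
Let $M\subset\R^{1+k}$ be a connected open set, with coordinates $(\beta,x_1,\dots,x_k)$. Let $\F$ be the fraction field of the ring of analytic functions on $M$. The partial derivatives $\partial_0=\partial_\beta,\partial_1,\dots,\partial_k$ act on $\F$, and the elements annihilated by all of them are the real constants.

Let $\Lambda$ be the space of K\"ahler differentials of $\F$ over $\R$. This is the $\F$-vector space generated by symbols $df$, $f\in\F$, subject only to the $\R$-linearity of $d$ and the Leibniz rule. These differentials record algebraic relations only, so that $d(e^f)$ need not equal $e^fdf$. Each $\partial_j$ gives a contraction $\iota_j\colon\Lambda\to\F$ and a Lie derivative $\mathcal L_j\colon\Lambda\to\Lambda$. They are the additive maps with
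\[
\iota_j(f\,dg)=f\,\partial_jg,\qquad \mathcal L_j(f\,dg)=(\partial_jf)\,dg+f\,d(\partial_jg).
\]
For an analytic function $f$ on $M$, set
\[
\varphi(f)=\frac{d(e^f)}{e^f}-df\in\Lambda.
\]
Since $\mathcal L_j(dw/w)=d(\partial_jw/w)$, we have
\begin{equation}\label{flat}
\iota_j\varphi(f)=0,\qquad\mathcal L_j\varphi(f)=0,\qquad j=0,\dots,k.
\end{equation}

The following lemma is contained in the proof of \cite[Theorem 3]{Ax}. We include the argument because we need this form of it.

\begin{lemma}[Ax]\label{lem:ax}
Let $f_1,\dots,f_l$ be analytic on $M$, and suppose that $c\in\F^l$ satisfies $\sum_ic_i\varphi(f_i)=0$. Then $c$ is an $\F$-linear combination of vectors $\nu\in\Z^l$ for which $\sum_i\nu_if_i$ is constant.
\end{lemma}

\begin{proof}
By \eqref{flat}, the space of relations $\{c\in\F^l:\sum_i c_i\varphi(f_i)=0\}$ is stable under componentwise application of each $\partial_j$. Take its basis in reduced row echelon form. The derivative of a basis vector is a relation which vanishes in all pivot positions, and so it is zero. Hence the basis consists of real vectors, and we may assume that $c\in\R^l$.

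Write $c=\sum_{\mu=1}^p\kappa_\mu\nu^\mu$, with $\nu^\mu\in\Z^l$ and with $\kappa_1,\dots,\kappa_p\in\R$ linearly independent over $\Q$. Put $w_\mu=\exp(\sum_i\nu^\mu_if_i)$ and $h=\sum_ic_if_i$. The relation becomes
\begin{equation}\label{residue}
\sum_{\mu=1}^p\kappa_\mu\frac{dw_\mu}{w_\mu}=dh.
\end{equation}
It remains to show that each $w_\mu$ is constant. Suppose that $w_1$, say, is not constant. Then it is transcendental over $\R$. Let $L=\R(w_1,\dots,w_p,h)$. In characteristic zero the differentials of $L$ over $\R$ inject into $\Lambda$, so \eqref{residue} already holds over $L$. Complete $w_1$ to a transcendence basis of $L$ over $\R$, and let $L_0$ be the field generated over $\R$ by the other elements of this basis. Then $L$ is a function field in one variable over $L_0$, and \eqref{residue} holds for differentials relative to $L_0$. Take the residue at a place $\mathfrak p$ where $w_1$ vanishes. Exact differentials have no residue, so
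\[
\sum_\mu\kappa_\mu\ord_{\mathfrak p}w_\mu=0,\qquad \ord_{\mathfrak p}w_1>0.
\]
This contradicts the independence of the $\kappa_\mu$ over $\Q$.
\end{proof}

We now use the fact that the exponent $\beta$ is one of the variables.

\begin{lemma}\label{lem:indep}
Let $y_1,\dots,y_\rho$ be analytic functions on $M$ which are linearly independent over $\Q$. Put
\[
s_i=e^{y_i},\qquad u_i=e^{-\beta y_i},\qquad\theta_i=\frac{du_i}{u_i}+\beta\,\frac{ds_i}{s_i}.
\]
Then $\theta_1,\dots,\theta_\rho,d\beta,dx_1,\dots,dx_k$ are linearly independent over $\F$.
\end{lemma}

Some of the $y_i$, or some of their combinations, are allowed to be constant.

\begin{proof}
We have $\theta_i+y_i\,d\beta=\beta\varphi(y_i)+\varphi(-\beta y_i)$. It therefore suffices to show that a relation
\[
\sum_{i=1}^\rho c_i\big(\beta\varphi(y_i)+\varphi(-\beta y_i)\big)+c_0'\,d\beta+\sum_{j=1}^kc_j'\,dx_j=0
\]
must be trivial. Applying $\iota_0,\dots,\iota_k$ and using \eqref{flat} gives $c_0'=\dots=c_k'=0$. By Lemma~\ref{lem:ax}, the vector $(\beta c,c)$ then lies in the $\F$-span of the rational vector space
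\[
\mathcal R=\{(\nu,\sigma)\in\Q^\rho\times\Q^\rho:\ \nu\cdot y-\beta\,\sigma\cdot y\text{ is constant}\}.
\]
Let $(\nu^\mu,\sigma^\mu)$ be a basis of $\mathcal R$, and suppose that $c\ne0$. Writing $(\beta c,c)$ in this basis, we see that the vectors $\nu^\mu-\beta\sigma^\mu$ are linearly dependent over $\F$. Their entries lie in $\Q[\beta]$, so they are also dependent over $\Q(\beta)$. As the function $\beta$ is transcendental over $\Q$, there are polynomials $\lambda_\mu\in\Q[X]$, not all zero, with $\sum_\mu\lambda_\mu(X)(\nu^\mu-X\sigma^\mu)=0$. Expand
\[
\sum_\mu\lambda_\mu(X)(\nu^\mu,\sigma^\mu)=\sum_{l\ge0}X^l(\nu_l,\sigma_l).
\]
The pairs $(\nu_l,\sigma_l)$ belong to $\mathcal R$ and are not all zero. They satisfy
\begin{equation}\label{chain}
\nu_0=0,\qquad\nu_{l+1}=\sigma_l\quad(l\ge0).
\end{equation}
The quantities $a_l=\nu_l\cdot y-\beta\,\sigma_l\cdot y$ are real constants. By \eqref{chain} the finite sum $\sum_la_l\beta^l$ telescopes to zero, and so every $a_l$ vanishes. Consequently, whenever $\nu_l=0$ we have $\sigma_l\cdot y=0$, and hence $\sigma_l=0$. Together with \eqref{chain}, this shows by induction that all the pairs $(\nu_l,\sigma_l)$ vanish. This contradiction proves that $c=0$.
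\end{proof}

\subsection{Proof of the abstract theorem}
We use the following theorem of van den Dries and Miller \cite{DM}, which builds on work of Wilkie \cite{Wi}. Let $B\subset\R^{1+d}$ be defined by a first-order formula involving real constants, the field operations, the order and $\exp$. Then $B$ is a finite disjoint union of analytic cells. An analytic cell is a connected analytic submanifold, and the projection onto a suitable subset of the coordinates maps it onto an open set by an analytic diffeomorphism. Moreover, either the first coordinate is constant on the cell, or it belongs to that subset.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
The second assertion follows from the first, since $G_\beta$ is open in $V_\beta$. We prove the first by contradiction.

\smallskip\noindent\emph{Step 1: an analytic family.}
Let $B_\beta$ be the interior of $Z_\beta$ relative to $V_\beta$, and let $B=\{(\beta,q):q\in B_\beta\}$. This set is defined by a first-order formula of the above kind, so we may decompose it into analytic cells. Let $E$ be the finite set of values taken by $\beta$ on those cells where it is constant.

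Suppose that $B_\beta\ne\emptyset$ for infinitely many $\beta$. Then $\beta$ is non-constant on some cell. Among such cells choose one, $M$, of maximal dimension $k+1$. For $\beta\notin E$, the set $B_\beta$ is a finite union of manifolds of dimension at most $k$. Since $B_\beta$ is open in $V_\beta$, we obtain the following.
\begin{itemize}
\item[$(*)$] If $(\beta_0,q_0)\in M$ and $\beta_0\notin E$, then $V_{\beta_0}$ contains no $C^1$ submanifold of dimension greater than $k$ passing through $q_0$.
\end{itemize}

Identify $M$ with a connected open subset of $\R^{1+k}$ by means of coordinates $(\beta,x_1,\dots,x_k)$, where the $x_j$ are among the components of $q$. We use the notation of Section~\ref{sec:forms}. From now on $q$, $s_e=s_e(q)$ and $u_e=s_e^{-\beta}$ denote analytic functions on $M$.

After renumbering, the functions $y_i=\log s_i$, $1\le i\le\rho$, form a basis of the $\Q$-span of $\log s_1,\dots,\log s_n$. We allow $\rho=0$. There are integers $D\ge1$ and $n_{ei}$ such that, on $M$,
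\begin{equation}\label{monomial}
s_e^D=\prod_{i=1}^\rho s_i^{n_{ei}},\qquad u_e^D=\prod_{i=1}^\rho u_i^{n_{ei}},\qquad e=1,\dots,n.
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound for the transcendence degree.}
Let $K=\R(q,u)\subset\F$. Choose a transcendence basis $t=(t_1,\dots,t_\delta)$ of $K$ over $\R$ among the components of $(q,u)$. By the definition of $Z_\beta$, the polynomial $\Delta(q,u,\cdot)\in K[b]$ is nonzero and has $\beta$ as a root. Hence $\beta$ is algebraic over $K$.

The differential of any element algebraic over $\R(t)$ lies in the $\F$-span of $dt_1,\dots,dt_\delta$. This span therefore contains $\theta_1,\dots,\theta_\rho,d\beta,dx_1,\dots,dx_k$. Lemma~\ref{lem:indep} gives
\begin{equation}\label{delta}
\delta\ge\rho+k+1.
\end{equation}

\smallskip\noindent\emph{Step 3: a local algebraic extension.}
For each component $w$ of $(q,u)$, let $P_w\in\R[\tau_1,\dots,\tau_\delta,X]$ be its minimal polynomial over $\R(t)$, with denominators cleared. For $w=t_a$ we take $P_w=X-\tau_a$. Then $\partial_XP_w(t,w)$ is a nonzero analytic function on $M$, and
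\begin{equation}\label{dw}
dw=\sum_{a=1}^\delta w_{,a}\,dt_a,\qquad w_{,a}=-\frac{\partial_{\tau_a}P_w(t,w)}{\partial_XP_w(t,w)}.
\end{equation}
It follows that $\theta_i=\sum_a\Theta_{ia}\,dt_a$, where
\begin{equation}\label{Theta}
\Theta_{ia}=\frac{u_{i,a}}{u_i}+\frac\beta{s_i}\sum_{l=1}^d\frac{\partial s_i}{\partial q_l}(q)\,q_{l,a}.
\end{equation}
The $\theta_i$ are independent, so the matrix $\Theta$ has rank $\rho$ over $\F$. The zero set of a nonzero analytic function on $M$ is nowhere dense. We can therefore choose $p=(\beta_0,q_0)\in M$ such that $\beta_0\notin E$, none of the functions $\partial_XP_w(t,w)$ vanishes at $p$, and $\Theta(p)$ has rank $\rho$.

Let $\tau_0=t(p)\in\R^\delta$. By the implicit function theorem there are real analytic functions $\hat w(\tau)$, defined near $\tau_0$, with $P_w(\tau,\hat w(\tau))=0$ and $\hat w(\tau_0)=w(p)$. By uniqueness, $w=\hat w(t)$ on $M$ near $p$. Also $\partial_{\tau_a}\hat w(\tau_0)=w_{,a}(p)$, by \eqref{dw}. These functions make up a map $\tau\mapsto(\hat q(\tau),\hat u(\tau))$.

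We claim that every polynomial identity $Q(q,u)=0$ on $M$ implies $Q(\hat q,\hat u)=0$ near $\tau_0$. Indeed, the analytic germ $g=Q(\hat q,\hat u)$ is algebraic over $\R(\tau)$. If $g\ne0$, then its minimal polynomial gives an identity $\sum_la_l(\tau)g^l=0$ with $a_l\in\R[\tau]$ and $a_0\ne0$. Substitute $\tau=t$. Since $g(t)=Q(q,u)=0$ near $p$, we find $a_0(t)=0$ near $p$, and hence on $M$. This contradicts the algebraic independence of $t$, and the claim follows.

In particular $F(\hat q,\hat u)=0$ near $\tau_0$. After clearing negative exponents, we also see that \eqref{monomial} holds for $\hat s=s(\hat q)$ and $\hat u$. Near $\tau_0$ we have $\hat q\in\mathcal O$, and all the $\hat s_e$ and $\hat u_e$ are positive.

\smallskip\noindent\emph{Step 4: too many solutions.}
Keep $\beta_0$ fixed, and set
\[
\Phi_e(\tau)=\log\hat u_e(\tau)+\beta_0\log\hat s_e(\tau),\qquad e=1,\dots,n.
\]
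These functions vanish at $\tau_0$. By \eqref{Theta}, the Jacobian matrix of $(\Phi_1,\dots,\Phi_\rho)$ at $\tau_0$ is $\Theta(p)$, which has rank $\rho$. Near $\tau_0$, the set
\[
\Sigma=\{\tau:\Phi_1(\tau)=\dots=\Phi_\rho(\tau)=0\}
\]
is therefore an analytic manifold of dimension $\delta-\rho$.

By \eqref{monomial} we have $D\Phi_e=\sum_in_{ei}\Phi_i$, where $D$ is the integer in \eqref{monomial}. So all the $\Phi_e$ vanish on $\Sigma$. This means that $\hat u=u_{\beta_0}(\hat q)$ on $\Sigma$, and therefore $\hat q(\Sigma)\subset V_{\beta_0}$.

Finally, the coordinates $\tau_a$ are among the components of $(\hat q,\hat u)$, which equals $(\hat q,u_{\beta_0}(\hat q))$ on $\Sigma$. Thus $\hat q|_\Sigma$ has a smooth left inverse, and is an embedding. By \eqref{delta}, its image is a submanifold of dimension at least $k+1$, contained in $V_{\beta_0}$ and passing through $q_0$. This contradicts $(*)$.
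\end{proof}

\section{Desingularization of general vortex equilibria}\label{sec:desing}

\subsection{Normalized equations}
Let $\varkappa$ be equal to $\Omega$, $U$ or $1$ for rotating, translating or stationary equilibria respectively. In these three cases let $h(z)$ be equal to $z$, $1$ or $0$. Put
\[
g_j=\frac{\widehat C_\alpha}{2\varkappa}\gamma_j,\qquad\beta=1+\frac\alpha2,\qquad s_{jk}=|z_{jk}|^2,\qquad u_{jk}=s_{jk}^{-\beta}.
\]
Then $\mathcal P_j=\varkappa F_j$, where
\begin{equation}\label{F}
F_j(z,g,u)=h(z_j)-\sum_{k\ne j}g_ku_{jk}z_{jk}.
\end{equation}
The map $F$ is polynomial in $q=(z,g)\in\R^{3N}$ and $u=(u_{jk})_{j<k}$, and its coefficients do not depend on $\alpha$, $\Omega$ or $U$. Up to nonzero constant factors in the rows and columns, the map \eqref{Jb} is
\[
J_b(\zeta,\eta)=A_b\zeta-\Big(\sum_{k\ne j}\eta_ku_{jk}z_{jk}\Big)_{j=1}^N,
\]
where
\begin{equation}\label{Ab}
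(A_b\zeta)_j=h'\zeta_j-\sum_{k\ne j}g_ku_{jk}\Big(\zeta_{jk}-2b\,\frac{z_{jk}\cdot\zeta_{jk}}{s_{jk}}\,z_{jk}\Big).
\end{equation}
Here $h'=1$ in the rotating case and $h'=0$ otherwise. At $b=\beta$ we have $\varkappa A_\beta=D_z\mathcal P$. After multiplication by $S=\prod_{j<k}s_{jk}$, the entries of $A_b$ and $J_b$ are polynomials in $(q,u,b)$.

\subsection{Linearization at a crystal}
The next lemma is the place where the signs of the circulations enter.

\begin{lemma}\label{lem:pencil}
At every crystal, $A_b(iz)=0$ for all $b$, and $\rank A_b=2N-1$ for all but finitely many $b\in\R$.
\end{lemma}

\begin{proof}
All the $g_j$ are positive, so $\langle\zeta,\xi\rangle=\sum_jg_j\,\zeta_j\cdot\xi_j$ is an inner product on $\R^{2N}$. Write $A_b=L+bR$. Symmetrizing the sums in \eqref{Ab} gives
\begin{align*}
\langle L\zeta,\xi\rangle&=\langle\zeta,\xi\rangle-\sum_{j<k}g_jg_ku_{jk}\,\zeta_{jk}\cdot\xi_{jk},\\
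\langle R\zeta,\xi\rangle&=2\sum_{j<k}g_jg_k\frac{u_{jk}}{s_{jk}}\,(z_{jk}\cdot\zeta_{jk})(z_{jk}\cdot\xi_{jk}).
\end{align*}
Both operators are symmetric, and $R$ is positive semidefinite. We have $R(iz)=0$, and $L(iz)=iF=0$. We claim that
\begin{equation}\label{common}
\ker L\cap\ker R=\R\,iz.
\end{equation}

Let us first see why this suffices. Complexify $\R^{2N}$, take a non-real $b$, and suppose that $(L+bR)\xi=0$. The imaginary part of the Hermitian product of this equation with $\xi$ shows that $\langle R\xi,\bar\xi\rangle=0$. Hence $R\xi=0$, and then $L\xi=0$. By \eqref{common}, the complex rank of $A_b$ is $2N-1$. So some minor of order $2N-1$ is a nonzero polynomial in $b$, and the lemma follows.

To prove \eqref{common}, let $L\zeta=R\zeta=0$. Then
\begin{equation}\label{flex}
z_{jk}\cdot\zeta_{jk}=0\qquad\text{for all }j,k.
\end{equation}

Suppose first that the points are not collinear, and that $z_3$ is off the line through $z_1$ and $z_2$. By \eqref{flex}, we can subtract from $\zeta$ an infinitesimal rigid motion $(c+i\vartheta z_j)_j$, with $c\in\C$ and $\vartheta\in\R$, so that the difference vanishes at $z_1$ and $z_2$. The difference still satisfies \eqref{flex}. Comparing with $z_1$ and $z_2$ shows that it vanishes at every point off the line. Comparing with $z_1$ and $z_3$ then shows that it vanishes at the remaining points. Thus $\zeta_j=c+i\vartheta z_j$. Now $(L\zeta)_j=c$, and so $c=0$.

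Suppose next that the points are collinear. For this case we use a positivity argument in the spirit of Conley's; see \cite{Pac}. Equation \eqref{F} implies $\sum_jg_jz_j=0$, so the line passes through the origin. After rotating and relabeling, we have $z_j=x_j\in\R$ with $x_1<\dots<x_N$. By \eqref{flex}, $\zeta_j=c+iy_j$ with $c$ and $y_j$ real. The equation $L\zeta=0$ says that $c=0$ and
\[
y=Ty,\qquad(Ty)_j:=\sum_{k\ne j}g_ku_{jk}(y_j-y_k).
\]
We also have $x=Tx$. The operator $T$ annihilates constant vectors, so it induces a matrix $C$ acting on the differences $(y_{l+1}-y_l)_{l=1}^{N-1}$. The off-diagonal entries of $C$ are
\[
C_{lm}=\sum_{k\le m}g_k(u_{l+1,k}-u_{lk})\quad(m<l),\qquad
C_{lm}=\sum_{k>m}g_k(u_{lk}-u_{l+1,k})\quad(m>l).
\]
They are negative, because $u_{jk}$ is a strictly decreasing function of $|x_j-x_k|$. For large $\lambda$, the matrix $\lambda I-C$ therefore has positive entries. It has the positive eigenvector $(x_{l+1}-x_l)_l$, with eigenvalue $\lambda-1$. By the Perron--Frobenius theorem this eigenvalue is simple. Hence $y_j=\vartheta x_j+c'$ for some real $\vartheta$ and $c'$, and $y=Ty$ forces $c'=0$. This proves \eqref{common}.
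\end{proof}

\subsection{Approximation by non-degenerate equilibria}
We apply Theorem~\ref{thm:abstract} four times, with the polynomials $s_{jk}$ and the map \eqref{F}.
\begin{enumerate}[label=\rm(\alph*)]
\item For crystals, take $h(z)=z$. Let $\mathcal O$ be the set of $(z,g)$ with distinct $z_j$ and all $g_j>0$. Let $\Delta$ be the sum of the squares of the minors of order $2N-1$ of $SA_b$.
\item For each of the three types of equilibrium, let $\mathcal O$ be the set of $(z,g)$ with distinct $z_j$ and all $g_j\ne0$. Let $\Delta$ be the sum of the squares of the minors of order $r$ of $SJ_b$.
\end{enumerate}
Define $E_N$ to be the set of $\alpha\in(0,2)$ such that $1+\frac\alpha2$ is exceptional in at least one of these four applications. It is finite and depends only on $N$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
In application (a), Lemma~\ref{lem:pencil} says that $G_\beta=V_\beta$. For $\alpha\notin E_N$, the set $V_\beta\setminus Z_\beta$ is therefore dense in $V_\beta$. At its points $\rank A_\beta\ge2N-1$, and so $\ker A_\beta=\R\,iz$. Returning from $g$ to $\gamma$, with $\Omega$ fixed, gives the theorem.
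\end{proof}

In application (b), $G_\beta$ is the set of weakly non-degenerate equilibria of the given type. The same argument gives the following statement.

\begin{lemma}\label{lem:mixed}
Let $\alpha\in(0,2)\setminus E_N$. Every weakly non-degenerate equilibrium is a limit of equilibria with the same $N,\alpha,\Omega,U$ at which $\rank D_{(z,\gamma)}\mathcal P\ge r$.
\end{lemma}

\begin{remark}
Here is a simple sufficient condition for mixed signs. Consider a rotating equilibrium with $\sum_j\gamma_j\ne0$. Suppose that the kernel of the quadratic form
\[
\zeta\mapsto\sum_{j<k}\gamma_j\gamma_k|z_{jk}|^{-\alpha-4}(z_{jk}\cdot\zeta_{jk})^2
\]
consists only of the infinitesimal rigid motions. Let $W$ be a complement of that kernel, and restrict the symmetric form $\langle A_b\cdot,\cdot\rangle$ to the sum of $W$ and the translations. The coefficient of $b^{2N-3}$ in its determinant is a nonzero multiple of $(\sum_jg_j)^2$. So the equilibrium is weakly non-degenerate. We do not know whether the hypothesis of Theorem~\ref{thm:mixed} can be dropped.
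\end{remark}

\subsection{Existence of vortex patch equilibria}
We use the following case of the theorem of Hassainia and Wheeler \cite[Definition 1.1, Theorems 2.7 and 2.8]{HW}.

\begin{theorem}[Hassainia--Wheeler]\label{thm:HW}
Let $\alpha\in(0,1)$ and $\ell_1,\dots,\ell_N>0$, and let $(z,\gamma,\Omega,U)$ be an equilibrium. Suppose that $\lambda_1$ is a choice of $r$ of the $3N$ real coordinates of $(z,\gamma)$ such that $D_{\lambda_1}\mathcal P$ has rank $r$. Then for all small $\varepsilon>0$ there is a patch solution of the form \eqref{patch}, moving rigidly with the same $\Omega$ and $U$. The vector $(z^\varepsilon,\gamma^\varepsilon)$ differs from $(z,\gamma)$ only in the coordinates $\lambda_1$, and converges to $(z,\gamma)$ as $\varepsilon\to0$. The domains $O_j^\varepsilon$ are strictly convex, and their boundaries have parametrizations $\phi_j^\varepsilon$ on the unit circle which converge to the identity in $C^1$.
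\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $(z^n,\gamma^n)\to(z,\gamma)$ be the equilibria given by Lemma~\ref{lem:mixed}. At each of them, the matrix $D_{(z,\gamma)}\mathcal P$ has $r$ independent columns, so Theorem~\ref{thm:HW} applies. Choose a sequence $\varepsilon_n$, strictly decreasing to zero, such that the $n$-th family of patches exists for $\varepsilon\le\varepsilon_n$ and satisfies there
\begin{equation}\label{diagonal}
|(z^{n,\varepsilon},\gamma^{n,\varepsilon})-(z^n,\gamma^n)|+\max_j\|\phi_j^{n,\varepsilon}-\mathrm{id}\|_{C^1}\le\frac1n.
\end{equation}
Using the $n$-th family for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$ gives the required solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $(z^n,\gamma^n)\to(z,\gamma)$ be the crystals given by Theorem~\ref{thm:dense}. Choose a real coordinate of $\C^N$ which does not vanish on $iz^n$, and let $\lambda_1$ consist of the other $2N-1$ position coordinates. Since $\ker D_z\mathcal P=\R\,iz^n$, the matrix $D_{\lambda_1}\mathcal P$ is injective.

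Apply Theorem~\ref{thm:HW} with $\ell_j=(\gamma_j^n)^{1/2}$. No circulation is among the coordinates $\lambda_1$. Hence every coefficient in \eqref{patch} equals $\varepsilon^{-2}$, and for small $\varepsilon$ the solution is an $N$-component V-state with angular velocity $\Omega$. The diagonal choice \eqref{diagonal} gives (ii), together with the additional properties in the statement.

Conversely, assume (ii). Let $\Omega_\varepsilon$ be the angular velocity of $\omega_\varepsilon$, and let $c_j^\varepsilon$ be the centroid of $D_j^\varepsilon$. The function $K_\alpha*\omega_\varepsilon-\frac12\Omega_\varepsilon|x|^2$ is of class $C^1$ and is constant on $\partial D_j^\varepsilon$. Its gradient therefore has integral zero over $D_j^\varepsilon$. The kernel $\nabla K_\alpha$ is odd and locally integrable, so the contribution of $D_j^\varepsilon$ to this integral vanishes. We obtain
\[
\Omega_\varepsilon c_j^\varepsilon=\sum_{k\ne j}\frac1{\varepsilon^2|D_j^\varepsilon|}\int_{D_j^\varepsilon}\int_{D_k^\varepsilon}\nabla K_\alpha(x-y)\,dy\,dx
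\ \longrightarrow\ \frac{\widehat C_\alpha}2\sum_{k\ne j}\gamma_k\frac{z_{jk}}{|z_{jk}|^{\alpha+2}}.
\]
We have $c_j^\varepsilon\to z_j$, and at least one $z_j$ is nonzero. Hence $\Omega_\varepsilon$ converges to some $\Omega$, and \eqref{P} holds with $U=0$. Pairing \eqref{P} with $\gamma_jz_j$ and summing gives $\Omega>0$, so $(z,\gamma)$ is a crystal.
\end{proof}

\section{Examples of degenerate vortex equilibria}\label{sec:example}

In this section we prove Proposition~\ref{prop:example}. We use the normalization \eqref{F} with $h(z)=z$, and write $p=\alpha+2$. Place three pairs of vortices at
\[
\pm a_1,\qquad\pm ia_2,\qquad\pm a_3,
\]
with strengths $g_1$, $g_2$ and $g_3=a_3^p\,\tilde g$. Here $a_1$ and $a_2$ are close to $1$, and $a_3>0$ is small.

\smallskip\noindent\textbf{A family of crystals.}
By symmetry, \eqref{F} reduces to three real equations, which are linear in $(g_1,g_2,\tilde g)$. Divide them by $a_1$, $a_2$ and $a_3$ respectively. The coefficients then extend continuously to $a_3=0$. With $d=(a_1^2+a_2^2)^{1/2}$, the limiting system is
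\begin{equation}\label{limit}
\begin{aligned}
1&=2g_1(2a_1)^{-p}+2g_2d^{-p},\\
1&=2g_2(2a_2)^{-p}+2g_1d^{-p},\\
1&=2^{1-p}\tilde g+2g_2a_2^{-p}-2(p-1)g_1a_1^{-p}.
\end{aligned}
\end{equation}
At $a_1=a_2=1$ this system is invertible. Its solution has $g_1=g_2>0$ and $2^{1-p}\tilde g=1+2(p-2)g_1>0$. We therefore have a continuous family of crystals for $(a_1,a_2,a_3)$ near $(1,1,0)$ with $a_3>0$.

\smallskip\noindent\textbf{Twisting the pairs.}
Let $X\subset\C^6$ be the space of displacements which are odd under the reflections in both coordinate axes. It consists of the infinitesimal rotations of the three pairs by independent angles $\vartheta_1,\vartheta_2,\vartheta_3$. The operator $A_\beta$ commutes with both reflections, and so preserves $X$. The form $\langle A_\beta\cdot,\cdot\rangle$ is the Hessian of
\[
H=\frac12\sum_jg_j|z_j|^2+\frac1\alpha\sum_{j<k}\frac{g_jg_k}{|z_{jk}|^\alpha},
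\]
where the sums run over the six vortices. Differentiating $H$ twice with respect to the angles shows that on $X$ this form equals $\sum_{l<m}w_{lm}(\vartheta_l-\vartheta_m)^2$, with
\begin{align*}
w_{l2}=w_{2l}&=4p\,g_lg_2\,a_l^2a_2^2\,(a_l^2+a_2^2)^{-p/2-1},\qquad l=1,3,\\
w_{13}&=-2g_1g_3\,a_1a_3\big[(a_1-a_3)^{-p}-(a_1+a_3)^{-p}\big].
\end{align*}
The form has a null vector in $X$ which is not a common rotation exactly when
\[
W:=w_{12}(w_{13}+w_{23})+w_{13}w_{23}=0.
\]
As $a_3\to0$, the coefficient $w_{12}$ has a positive limit $w_{12}^0$, and
\[
\frac W{g_3a_3^2}\longrightarrow4p\,w_{12}^0\,\big(g_2a_2^{-p}-g_1a_1^{-p}\big),
\]
where $g_1$ and $g_2$ on the right solve \eqref{limit}. Subtracting the first two equations of \eqref{limit} gives
\[
2^{-p}\big(g_1a_1^{-p}-g_2a_2^{-p}\big)=d^{-p}(g_1-g_2).
\]
If the left side vanishes, then $g_1=g_2$, and hence $a_1=a_2$. The limit of $W/(g_3a_3^2)$ is therefore nonzero when $a_1\ne a_2$, and it changes sign when $a_1$ and $a_2$ are exchanged. Fix a small $\sigma>0$, and then a small $a_3$. By the intermediate value theorem, $W$ vanishes at some point of the segment from $(a_1,a_2)=(1,1+\sigma)$ to $(1+\sigma,1)$. At the corresponding crystal, $X\cap\ker A_\beta$ has dimension at least two.

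\smallskip\noindent\textbf{The range of the full differential.}
Let $\zeta\in X\cap\ker A_\beta$. Since $A_\beta$ is symmetric, $\zeta$ is orthogonal to its range with respect to $\langle\cdot,\cdot\rangle$. The derivative of $\mathcal P$ with respect to the circulation of any one vortex is even under the reflection in the axis containing that vortex. The derivatives with respect to $\Omega$ and $U$ are even under the reflection in the real axis. Since $\zeta$ is odd under both reflections, it is orthogonal to all of these vectors. The range of $D_{(z,\gamma,\Omega,U)}\mathcal P$ therefore has codimension at least two. This proves Proposition~\ref{prop:example}.\qed

\begin{thebibliography}{99}

\bibitem{ADDMW} W. Ao, J. D\'avila, M. del Pino, M. Musso and J. Wei, \emph{Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation}, Trans. Amer. Math. Soc. 374 (2021), 6665--6689; arXiv:2008.12911.

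\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BKW} M. Bays, J. Kirby and A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. Lond. Math. Soc. 42 (2010), 917--922.

\bibitem{Bu} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. 6 (1982), 1--16.

\bibitem{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, \emph{Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations}, Duke Math. J. 165 (2016), 935--984.

\bibitem{CFMR} D. C\'ordoba, M. A. Fontelos, A. M. Mancho and J. L. Rodrigo, \emph{Evidence of singularities for a family of contour dynamics equations}, Proc. Natl. Acad. Sci. USA 102 (2005), 5949--5952.

\bibitem{Cu} E. Cuba, \emph{Existence of vortex patch equilibria for active scalar equations}, arXiv:2412.00236.

\bibitem{DZ} G. S. Deem and N. J. Zabusky, \emph{Vortex waves: stationary ``V states,'' interactions, recurrence, and breaking}, Phys. Rev. Lett. 40 (1978), 859--862.

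\bibitem{Di} T. Dias, \emph{The Veronese geometry of Dziobek configurations and generic finiteness for homogeneous potentials}, arXiv:2601.07962.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{G} C. Garc\'ia, \emph{Vortex patches choreography for active scalar equations}, J. Nonlinear Sci. 31 (2021), Paper 75.

\bibitem{GGS} L. Godard-Cadillac, P. Gravejat and D. Smets, \emph{Co-rotating vortices with $N$ fold symmetry for the inviscid surface quasi-geostrophic equation}, arXiv:2010.08194.

\bibitem{HH} Z. Hassainia and T. Hmidi, \emph{On the V-states for the generalized quasi-geostrophic equations}, Comm. Math. Phys. 337 (2015), 321--377.

\bibitem{HW} Z. Hassainia and M. H. Wheeler, \emph{Multipole vortex patch equilibria for active scalar equations}, SIAM J. Math. Anal. 54 (2022), 6054--6095; arXiv:2103.06839.

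\bibitem{Hm} T. Hmidi, \emph{Rotating vortex patches: rigidity, bifurcation, and unified structures}, arXiv:2609.07895.

\bibitem{HM} T. Hmidi and J. Mateu, \emph{Existence of corotating and counter-rotating vortex pairs for active scalar equations}, Comm. Math. Phys. 350 (2017), 699--747.

\bibitem{Pac} F. Pacella, \emph{Central configurations of the $N$-body problem via equivariant Morse theory}, Arch. Rational Mech. Anal. 97 (1987), 59--74.

\bibitem{Pa} J. I. Palmore, \emph{Classifying relative equilibria. II}, Bull. Amer. Math. Soc. 81 (1975), 489--491.

\bibitem{Ro} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. 65 (1976), 485--492.

\bibitem{T} B. Turkington, \emph{Corotating steady vortex flows with $N$-fold symmetry}, Nonlinear Anal. 9 (1985), 351--369.

\bibitem{Wan} Y. H. Wan, \emph{Desingularizations of systems of point vortices}, Phys. D 32 (1988), 277--295.

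\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\bibitem{Xue} J. Xue, \emph{Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem}, arXiv:2611.19478.

\end{thebibliography}

\end{document}
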